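\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Automatic continuity for countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HEG}{\mathbf{HEG}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\keywords{slender group, Hawaiian earring group, completely metrizable group, elementary amenable group}

\begin{abstract}
We show that a countable group is n-slender if and only if it is cm-slender, if and only if it is torsion-free and does not contain $\Q$. In particular, every homomorphism from a Polish group to such a group has open kernel. We also show that every homomorphism from a completely metrizable or locally compact Hausdorff group to an arbitrary countable group takes some open subgroup to an elementary amenable group.
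\end{abstract}

\maketitle

\section{Introduction}

Since the work of Specker \cite{Sp}, Higman \cite{Hi} and Dudley \cite{D}, a standard way to show that a homomorphism is continuous has been to write down infinitely many nested equations which can be solved in the domain but not in the codomain. For countable abelian codomains, S\k{a}siada \cite{Sa} showed that torsion and $\Q$ are the only obstacles. We prove that they are the only obstacles for all countable groups.

A group $G$ is \emph{cm-slender} (respectively \emph{lcH-slender}) if all homomorphisms to $G$ from completely metrizable (respectively locally compact Hausdorff) groups have open kernel \cite{CC}. It is \emph{n-slender} if the same is true of homomorphisms from the Hawaiian earring group $\HEG$ (see \cite{E} and Section \ref{nested}). Conner and Corson proved that a group with a \emph{limiting sequence pair} is slender in all three senses \cite[Theorem A]{CC}. We relax their definition. A \emph{weak limiting sequence pair} for $G$ consists of subsets $F_1\subseteq F_2\subseteq\cdots$ with union $G$ and positive integers $k_1,k_2,\ldots$ such that for all $n$:
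\begin{enumerate}
\item each translate $gF_n$ lies in some $F_m$;
\item the set $\{g\in G\mid g^{k_n}\in F_n\}$ is countable;
\item if $m\leq n$ and $g^{k_m}\in F_n$ then $g\in F_n$.
\end{enumerate}
For a limiting sequence pair, the set in (2) is required to be $\{1\}$. Every countable group has a weak limiting sequence pair, namely $F_n=G$ and $k_n=1$.

\begin{bigtheorem}\label{main}
Let $G$ be a countable group or, more generally, a group with a weak limiting sequence pair. The following are equivalent:
\begin{enumerate}
\item $G$ is n-slender;
\item $G$ is cm-slender;
\item $G$ is lcH-slender;
\item $G$ is torsion-free and has no subgroup isomorphic to $\Q$.
\end{enumerate}
\end{bigtheorem}

The new content is that (4) implies (1) and (2). Whether (4) implies (1) for countable groups is recorded as open in \cite{C2}. Corson and Varghese \cite{CV} classified the lcH-slender groups of all cardinalities, using the structure theory of locally compact groups, and remarked that a subgroup characterization of the other two classes appeared to be out of reach. Among the groups shown to be n- and cm-slender since \cite{CC} are the torsion-free one-relator groups \cite{C1}, the braid groups \cite{CK}, and the torsion-free groups hyperbolic relative to slender subgroups \cite{BC}. The closest result is the recent theorem of Conner, Corson and Kent \cite{CCK} that a torsion-free group of cardinality $<2^{\aleph_0}$ is n- and cm-slender if it is residually finite, or just residually of finite exponent. In the countable case, Theorem \ref{main} replaces all such hypotheses by the one which is necessary.

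The first half of the proof allows torsion, and gives the following.

\begin{bigtheorem}\label{amenable}
Let $H$ be a completely metrizable group, a locally compact Hausdorff group or $\HEG$. Let $\phi:H\to G$ be a homomorphism to a group with a weak limiting sequence pair. Then $\phi$ takes some open subgroup of $H$ onto a countable elementary amenable group, each of whose chief factors is abelian or finite.
\end{bigtheorem}

Here are some consequences.

\begin{bigtheorem}\label{examples}
The following hold.
\begin{enumerate}[(a)]
\item A countable torsion-free group in which no nontrivial element has roots of all orders is n- and cm-slender.
\item Torsion-free CAT(0) groups are n- and cm-slender.
\item A homomorphism from a completely metrizable or locally compact Hausdorff group onto a countably infinite simple group has open kernel.
\item A countable abstract quotient of a compact Hausdorff group, or of a nonprincipal ultraproduct of a sequence of groups, is elementary amenable.
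\end{enumerate}
\end{bigtheorem}

Conner and Corson asked whether the groups in (a) have limiting sequence pairs \cite[Section 4]{CC}; we obtain their slenderness without deciding this. Part (d) may be compared with the theorem of Nikolov and Segal that finitely generated quotients of compact groups are finite \cite{NS}. It includes the result of \cite{CCK} that Grigorchuk's group is not an image of such an ultraproduct.

Section \ref{nested} reduces the theorems to algebra. Theorem \ref{amenable} is proved in Section \ref{proofB}, and Theorems \ref{main} and \ref{examples} in Section \ref{proofA}. Section \ref{conclusion} lists some open problems.

\section{Nested equations}\label{nested}

We write $x^y=y^{-1}xy$ and $[x,y]=xyx^{-1}y^{-1}$. The derived subgroup of $L$ is $L'$, and $\nc{S}_L$ is the normal closure of $S$ in $L$.

Elements of $\HEG$ are represented by linearly ordered words in letters $a_1^{\pm1},a_2^{\pm1},\ldots$, each letter occurring finitely often. The product is concatenation. Two words are identified when, for every $N$, deleting the letters of index greater than $N$ leaves the same element of a free group. The words using only letters of index greater than $N$ form a subgroup $\HEG^N$. By a \emph{neighborhood} in $\HEG$ we mean a set containing some $\HEG^N$, and we call a subgroup \emph{open} if it is a neighborhood. In a topological group, ``neighborhood'' will mean neighborhood of the identity. Throughout this section $H$ is as in Theorem \ref{amenable}.

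A \emph{polynomial} over a group $K$ is a word in finitely many variables with coefficients in $K$. A \emph{polynomial map} $K^l\to K^k$ is a map whose coordinates are polynomials.

\begin{definition}
A group $K$ is \emph{complete} if, for every sequence of polynomial maps $f_n:K^{r_{n+1}}\to K^{r_n}$, there are $x_n\in K^{r_n}$ with $x_n=f_n(x_{n+1})$ for all $n$.
\end{definition}

This is a many-variable form of the Higman-completeness of Herfort and Hojka \cite{HH}. Quotients of complete groups are clearly complete. An \emph{acyclic system} has countably many unknowns and one polynomial equation $x=f_x$ for each unknown $x$, where the relation ``$z$ occurs in $f_x$'' has no cycles.

\begin{lemma}\label{acyclic}
Every acyclic system over a complete group $K$ has a solution in $K$.
\end{lemma}

\begin{proof}
Exhaust the unknowns by finite sets $I_1\subseteq I_2\subseteq\cdots$ such that, for $x\in I_n$, all unknowns of $f_x$ lie in $I_{n+1}$. Let $S_n\subseteq K^{I_{n+1}}$ be the solution set of the equations indexed by $I_n$. By acyclicity, the projection $S_n\to K^{I_{n+1}\setminus I_n}$ is a bijection with polynomial inverse. In these coordinates the restrictions $S_{n+1}\to S_n$ are polynomial maps, so their inverse limit is nonempty.
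\end{proof}

The next lemma is the usual construction of infinite words, as in \cite{Hi} and \cite{D}.

\begin{lemma}\label{lifting}
Consider a recursion whose $n$-th step is as follows. We name a neighborhood $U_n$ and a coefficient-free polynomial map $u_n:H^{l_n}\times H^{r_{n+1}}\to H^{r_n}$, we are given a neighborhood $V_n$, and we pick $h_n\in V_n^{l_n}$. The $V_n$ can be given in such a way that the equations $x_n=u_n(h_n,x_{n+1})$ always have a solution with $x_n\in U_n^{r_n}$ for all $n$.
\end{lemma}

\begin{proof}
For $\HEG$ take $V_n=\HEG^{m_n}\subseteq U_n$ with $m_1<m_2<\cdots$. Represent the entries of $h_n$ by words in letters of index greater than $m_n$, and substitute the equations into one another indefinitely. Each entry of each $h_j$ is used finitely often in $x_n$, so the entries of $x_n$ are legitimate words. They solve the system.

Now let $H$ be topological, and put $V_0=H$. At step $n$ choose a closed neighborhood $O_n\subseteq U_n\cap V_{n-1}$. In the locally compact case take it compact. In the metric case take it so small that, for each $j<n$, the image of $O_n^{r_n}$ under $u_j(h_j,\cdot)\circ\cdots\circ u_{n-1}(h_{n-1},\cdot)$ has diameter less than $1/n$ in a fixed complete metric. Then choose $V_n$ with $u_n(V_n^{l_n}\times V_n^{r_{n+1}})\subseteq O_n^{r_n}$. Thus $u_n(h_n,\cdot)$ maps $O_{n+1}^{r_{n+1}}$ into $O_n^{r_n}$. In the locally compact case the inverse limit of these sets is nonempty by compactness. In the metric case the images in $O_j^{r_j}$ of the identity elements of the $H^{r_n}$ form a Cauchy sequence, and the limits $x_j$ solve the system.
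\end{proof}

The first paragraph of the next proof is the argument of \cite[Section 2]{CC}. The conclusion of the second is known from \cite[Theorem 4.4]{CaC} and \cite[Proposition 3.5]{CC}.

\begin{proposition}\label{reduction}
Let $\phi:H\to G$ be a homomorphism to a group with a weak limiting sequence pair, and let $K=\bigcap_V\phi(V)$, where $V$ ranges over all neighborhoods. Then $K$ is a countable complete group and $\phi^{-1}(K)$ is open.
\end{proposition}

\begin{proof}
Let $T$ be the countable subgroup generated by the sets in condition (2), and suppose $\phi^{-1}(T)$ is not open. We build equations $x_n=h_nx_{n+1}^{m_n}$, spending two steps of Lemma \ref{lifting} on each so that $m_n$ may depend on $h_n$. Pick $h_n$ with $g_n=\phi(h_n)\notin T$. Put $j_{n,0}=n$, and for $1\leq s\leq n$ choose $j_{n,s}$ with $g_s^{-1}F_{j_{n,s-1}}\subseteq F_{j_{n,s}}$ and $j_{n,s}\geq j_{s,s}$. Let $m_n=k_{j_{n,n}}$. Take a solution and put $y_n=\phi(x_n)$. If $y_1\in F_l$ then induction on $s\leq l$, using condition (3), shows that $y_{s+1}^{m_s}$ and $y_{s+1}$ lie in $F_{j_{l,s}}$. The case $s=l$ gives $y_{l+1}\in T$. This holds for all large $l$, so $g_n=y_ny_{n+1}^{-m_n}\in T$ for large $n$, a contradiction.

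Hence $\phi^{-1}(T)$ is open, and $K$ is a subgroup of $T=\{d_1,d_2,\ldots\}$. Suppose $\phi^{-1}(K)$ is not open. Use the equations $x_n=h_nx_{n+1}$ with $U_1=\phi^{-1}(T)$. Since $V_n$ contains both $1$ and an element outside $\phi^{-1}(K)$, we can pick $h_n\in V_n$ with $e_n=\phi(h_1\cdots h_n)^{-1}d_n\notin K$. Name $U_{n+1}$ with $e_n\notin\phi(U_{n+1})$. Then $\phi(x_1)\in T$ differs from every $d_n$, which is absurd.

Finally, let polynomial maps $f_n$ over $K$ be given. Obtain $u_n$ from $f_n$ by turning the coefficients into variables, let $U_n=\phi^{-1}(K)$, and let $h_n$ consist of preimages in $V_n$ of the coefficients. The image of a solution in $H$ is a solution in $K$.
\end{proof}

\section{Proof of Theorem \ref{amenable}}\label{proofB}

In this section $K$ is a countable complete group. The theorem will follow from Propositions \ref{chief}, \ref{chains} and \ref{induction}.

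For the next three lemmas, suppose that $K$ has a nonabelian minimal normal subgroup $M$ with trivial centralizer. An \emph{$M$-polynomial} is a product of conjugates $c^q$, where $c\in M$ and $q$ is a polynomial. Its values lie in $M$, and substituting polynomials into it gives another $M$-polynomial. We begin with interpolation in the manner of Maurer and Rhodes \cite{MR}.

\begin{lemma}\label{interpolation}
\begin{enumerate}
\item Every function from a finite subset of $K$ to $M$ extends to an $M$-polynomial.
\item Let $v\neq d$ be in $K$, let $p\in M$, and let $S\subseteq M$ be finite. There is an $M$-polynomial $\sigma$ with $\sigma(v,s)=p$ for all $s\in K$ and $\sigma(d,s)=s$ for all $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in K$. For finite $Y\subseteq K\setminus\{y\}$, let $M_Y$ be the set of values at $y$ of the $M$-polynomials which are trivial on $Y$. This is a normal subgroup of $K$ inside $M$. The polynomials $[xg^{-1},c]$ with $c\in M$ show that $M_{\{g\}}\neq1$, so $M_{\{g\}}=M$. Since $M_{Y_1\cup Y_2}\geq[M_{Y_1},M_{Y_2}]$ and $M$ is perfect, $M_Y=M$ for all $Y$. Taking products gives (1).

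For (2), use (1) to find $\prod_ic_i^{q_i(s)}$ which equals $p^{-1}s$ on $S$, and $M$-polynomials $\nu_i$ with $\nu_i(v)=1$ and $\nu_i(d)=c_i$. Let $\sigma(u,s)=p\prod_i\nu_i(u)^{q_i(s)}$.
\end{proof}

\begin{lemma}\label{minimal}
There are $d\in K$ and a polynomial $W:K^k\to K$, nonconstant on $M^k$, with the following property. If $\theta:K^l\to K^k$ is a polynomial map and $W\theta$ is nonconstant on $M^l$, then $d\in W\theta(M^l)$.
\end{lemma}

\begin{proof}
First we ask only that $d\in W\theta(K^l)$. Suppose no pair $(W,d)$ works, and let $K=\{g_1,g_2,\ldots\}$. Starting from the identity map, we can then choose polynomial maps $\theta_n$ such that $\theta_1\cdots\theta_n$ is nonconstant on tuples from $M$ and omits the value $g_n$. This contradicts completeness.

Now let $W\theta$ differ at two points of $M^l$. By Lemma \ref{interpolation} there is a polynomial map $\iota:K\to M^l$ such that $\iota(M)$ contains both points. Then $d\in W\theta\iota(K)\subseteq W\theta(M^l)$.
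\end{proof}

Call $\chi:K\to K$ \emph{definable} if there is an acyclic system, with a parameter $y$ in its equations and a distinguished unknown $x$, such that for each $y\in K$ every solution has $x=\chi(y)$.

\begin{lemma}\label{twovalued}
There is a definable function which has exactly two values and takes both of them on $M$.
\end{lemma}

\begin{proof}
Take $W$ and $d$ from Lemma \ref{minimal}. List $K=\{g_1,g_2,\ldots\}$, with $g_1\neq g_2$ in $M$. If $K$ is finite then Lemma \ref{interpolation} suffices, so assume the list is infinite and without repetition. Choose $p^0,p^1\in M^k$ with distinct values $w_0=W(p^0)$ and $w_1=W(p^1)$. Choose $\Psi_1:K\to M^k$ with $M$-polynomial coordinates such that $\Psi_1(g_1)=p^0$ and $\Psi_1(g_2)=p^1$. If $W(M^k)$ has only two elements then $W\Psi_1$ is the desired function. Otherwise we may assume that $w_0,w_1\neq d$.

We shall construct polynomial maps $\gamma_n:K\times K^{r_n}\to M^{r_{n-1}}$ with $M$-polynomial coordinates, where $r_0=k$, together with finite sets $S_n\subseteq M$. The purpose of $\gamma_n$ is to force the value of the function at $g_n$ while leaving enough freedom at the other points. Let $S_0$ be the set of entries of $p^0$ and $p^1$, and write
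\[
\Theta_0(y,z)=z,\qquad \Theta_n(y,z)=\Theta_{n-1}(y,\gamma_n(y,z)).
\]

At step $n$ choose $p_n\in M^{r_{n-1}}$ such that
\[
v_n=W\Theta_{n-1}(g_n,p_n)\in\{w_0,w_1\},
\]
with $p_1=p^0$ and with $v_2=w_1$. We check below that this is possible. For $n\geq2$ put $\Psi_n(y)=\Theta_{n-1}(y,p_n)$. Then for all $n\geq1$ the coordinates of $\Psi_n$ are $M$-polynomials, and $W\Psi_n(g_n)=v_n$. Replace each factor $c^{q(y)}$ in these coordinates by
\[
t^{q(y)}\,(t^{q(g_n)})^{-1}\,c^{q(g_n)},
\]
using a new variable $t$ for each factor. Call the result $\widetilde\Psi_n(y,\mathbf t)$, and let $\mathbf c$ be the tuple of the constants $c$. Then
\[
\widetilde\Psi_n(g_n,\mathbf t)=\widetilde\Psi_n(y,\mathbf 1)=\Psi_n(g_n),\qquad \widetilde\Psi_n(y,\mathbf c)=\Psi_n(y).
\]
Let the $j$-th coordinate of $\gamma_n$ be $\sigma_j(W\widetilde\Psi_n(y,\mathbf t_j),s_j)$. Here different $j$ use disjoint variables $\mathbf t_j,s_j$, and $\sigma_j$ comes from Lemma \ref{interpolation}(2) applied to $v_n$, $d$, the $j$-th entry of $p_n$, and $S_{n-1}$. Let $S_n$ consist of $S_{n-1}$, the identity and the entries of $\mathbf c$. Observe that $\gamma_n(g_n,z)=p_n$ for all $z$.

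Say that $y$ is \emph{free at $n$} if $W\Psi_n(y)\neq v_n$. A \emph{box} is a finite Cartesian product of subsets of $M$ of the form $\zeta(M^l)$, with $\zeta$ a polynomial. Since the coordinates of $\gamma_n(y,\cdot)$ use disjoint variables, this map takes boxes to boxes. Suppose every factor of a box $D\subseteq M^{r_n}$ contains $S_n$. Then:
\begin{enumerate}[(i)]
\item $p_n\in\gamma_n(y,D)$;
\item if $y$ is free at $n$, every factor of $\gamma_n(y,D)$ contains $S_{n-1}$.
\end{enumerate}
For (i), take all $\mathbf t_j=\mathbf 1$. For (ii), the values of $W\widetilde\Psi_n(y,\mathbf t_j)$ at $\mathbf 1$ and at $\mathbf c$ differ. By Lemma \ref{minimal} it therefore takes the value $d$ as $\mathbf t_j$ ranges over its factors of $D$. Then $s_j$ selects any element of $S_{n-1}$.

We claim that, for every $y$, the set $W\Theta_n(y,M^{r_n})$ contains $w_0$ or $w_1$, and that it contains both if $y$ is free at $1,\ldots,n$. Put $D_n=M^{r_n}$ and $D_{i-1}=\gamma_i(y,D_i)$, so that the set in question is $W\Theta_i(y,D_i)$ for each $i$. Let $m\leq n$ be the last index at which $y$ is not free, or $0$ if there is none. By (ii), every factor of $D_m$ contains $S_m$. If $m=0$ then $p^0,p^1\in D_0$. If $m\geq1$ then $p_m\in D_{m-1}$ by (i), and $W\Theta_{m-1}(y,p_m)=v_m$. This last equality is trivial for $m=1$, and for $m\geq 2$ it says that $y$ is not free at $m$. The claim follows. It permits the choice of $p_{n+1}$, and it permits $v_2=w_1$ because $g_2$ is free at $1$.

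Now consider the system $x=W(z_0)$, $z_{n-1}=\gamma_n(y,z_n)$ for $n\geq1$. When $y=g_n$, every solution has $z_{n-1}=p_n$ and hence $x=v_n$. So $g_n\mapsto v_n$ is the desired function.
\end{proof}

\begin{proposition}\label{chief}
Every chief factor of a countable complete group is abelian or finite.
\end{proposition}

\begin{proof}
Suppose there is an infinite nonabelian chief factor. Factoring out its centralizer puts us in the situation above, with $M$ infinite. Let $\chi:K\to\{w_0,w_1\}$ be given by Lemma \ref{twovalued}, with $\chi(y_i)=w_i$ and $y_i\in M$.

Given a finite set $E\subseteq K$, choose $e\in M\setminus E^{-1}E$, so that $E\cap Ee^{-1}=\emptyset$. By Lemma \ref{interpolation} there are polynomials $\alpha$ and $\beta$ such that $\alpha$ is $y_1$ on $E$ and $y_0$ on $Ee^{-1}$, while $\beta(w_0)=1$ and $\beta(w_1)=e$. The function
\[
f_E(y)=y\,\beta(\chi(\alpha(y)))
\]
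is definable. It is at most two-to-one, as $f_E(y)\in\{y,ye\}$. It takes no value in $E$, since $f_E(y)=ye$ on $E$ and $f_E(y)=y$ on $Ee^{-1}$.

Let $K=\{g_1,g_2,\ldots\}$, and recursively define the finite sets $E_n=(f_{E_1}\circ\cdots\circ f_{E_{n-1}})^{-1}(g_n)$. The conditions $x_n=f_{E_n}(x_{n+1})$ are enforced by a single acyclic system, with separate auxiliary unknowns for each $n$. Lemma \ref{acyclic} gives a solution. But $x_n\notin E_n$, so $x_1\neq g_n$ for every $n$.
\end{proof}

Recall that the \emph{FC-hypercenter} of a group is obtained by repeatedly, and transfinitely, factoring out the elements with finite conjugacy class. In the quotient by it, every nontrivial conjugacy class is infinite. A finitely generated group which equals its FC-hypercenter is virtually nilpotent \cite{DM,M}.

\begin{proposition}\label{chains}
Let $\Gamma_1\geq\Gamma_2\geq\cdots$ be finitely generated subgroups of $K$, and let $X=\bigcap_n\nc{\Gamma_n}_K$. Then some $\Gamma_nX/X$ is virtually nilpotent.
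\end{proposition}

\begin{proof}
Passing to $K/X$, assume that $X=1$. Suppose no $\Gamma_n$ is virtually nilpotent. Write $N_n=\nc{\Gamma_n}_K$ and let $B_n$ be the FC-hypercenter of $\Gamma_n$. Then $\Gamma_n/B_n$ is infinite, its nontrivial elements have centralizers of infinite index, and $B_n\cap\Gamma_{m}\leq B_{m}$ for $m>n$.

By Lemma \ref{walk} in the appendix, $\Gamma_n$ carries a finitely supported probability measure $\mu_n$ giving mass at most $2^{-n-1}$ to every left coset of every subgroup of infinite index. Let $\xi=(c_1,c_2,\ldots)$ be a random sequence with independent entries, where $c_n$ takes values in the support of $\mu_n$ and has law $\mu_n$. Put
\[
z_{m,m}=c_m,\qquad z_{n,m}=c_n^{\,z_{n+1,m}}\in\Gamma_n\quad(n<m).
\]
There are finitely many possible values of $z_{1,m}$, and they depend only on $\mu_1,\ldots,\mu_m$. So, passing to a subsequence of the $\Gamma_n$ as the measures are chosen, we may assume these values are distinct modulo $N_{m+1}$.

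For each $\xi$ the equations $x_n=c_n^{\,x_{n+1}}$ have a solution. It satisfies $x_{m+1}\in N_{m+1}$, so $x_1\equiv z_{1,m}$ modulo $N_{m+1}$. Thus $x_1$ determines the sequence $\eta(\xi)=(z_{1,m})_m$, and the Borel function $\eta$ has countably many values. Consequently, outside a set of arbitrarily small measure, $\eta$ agrees with a function of finitely many coordinates. If $\xi^*$ is obtained from $\xi$ by replacing $c_m$ with an independent copy $c_m^*$, it follows that the probability of $\eta(\xi)\neq\eta(\xi^*)$ tends to $0$ as $m\to\infty$.

On the other hand, let $z^*_{n,m}$ be computed from $\xi^*$ and put $u_n=z^*_{n,m}z_{n,m}^{-1}\in\Gamma_n$. The probability that $u_m\in B_m$ is at most $2^{-m-1}$. For $n<m$, condition on $c_{n+1},\ldots,c_m,c_m^*$ and suppose that $u_{n+1}\notin B_{n+1}$. Then $u_{n+1}\notin B_n$. We have $u_n\in B_n$ exactly when $c_n$ commutes with $u_{n+1}$ modulo $B_n$, and this has probability at most $2^{-n-1}$. Summing, we find that $u_1\neq1$ with probability at least $1/2$, for every $m$. This is a contradiction.
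\end{proof}

\begin{proposition}\label{induction}
Let $\mathcal G$ be a family of subgroups of $K$, containing the trivial subgroup, such that:
\begin{enumerate}[(a)]
\item a subgroup is in $\mathcal G$ if and only if all its finitely generated subgroups are;
\item if $N\trianglelefteq\Gamma\leq K$, $N\in\mathcal G$, and $\Gamma/N$ is abelian or finite, then $\Gamma\in\mathcal G$.
\end{enumerate}
Then $K\in\mathcal G$.
\end{proposition}

\begin{proof}
Suppose not, and choose a finitely generated $\Gamma_1\notin\mathcal G$. Given a finitely generated $\Gamma_m\notin\mathcal G$, use (a) and Zorn's lemma to find $N\trianglelefteq K$ maximal with $\Gamma_m\cap N\in\mathcal G$. By (b), $\Gamma_mN/N$ is not virtually nilpotent. The intersection of the subgroups of index at most $m$ in $\Gamma_m$ has finite index, so the $m$-th term of its lower central series contains an element $e_m\notin N$.

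By (b), Proposition \ref{chief} and maximality, $K/N$ has no minimal normal subgroup. Hence there is $N^*\trianglelefteq K$ strictly between $N$ and $\nc{e_m}_KN$. Then $e_m\notin N^*$, and by maximality $\Gamma_m\cap N^*$ contains a finitely generated $\Gamma_{m+1}\notin\mathcal G$.

No $e_m$ lies in $X=\bigcap_n\nc{\Gamma_n}_K$. By Proposition \ref{chains}, some $\Gamma_nX/X$ is virtually nilpotent. So for large $m$ its subgroup $\Gamma_mX/X$ has a nilpotent subgroup of index at most $m$ and class less than $m$. This puts $e_m$ in $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
Take $K$ from Proposition \ref{reduction}. It is the image of the open subgroup $\phi^{-1}(K)$. Apply Proposition \ref{chief}, and apply Proposition \ref{induction} to the family of elementary amenable subgroups.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{examples}}\label{proofA}

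Until the end of Proposition \ref{rationals}, $K$ is a countable, complete, torsion-free group. We shall use Schur's theorem in the form that a torsion-free group with center of finite index is abelian.

For $\Gamma\leq K$ let $R(\Gamma)$ be the Hirsch--Plotkin radical, the largest locally nilpotent normal subgroup. It contains all nilpotent subnormal subgroups (see \cite[Section 12.1]{R}). Under the Mal'cev correspondence (see \cite[Chapter 10]{Kh}), a torsion-free locally nilpotent group $R$ embeds by a map $\log$ in a locally nilpotent rational Lie algebra. Multiplication is given by the Baker--Campbell--Hausdorff formula, and automorphisms of $R$ extend to the Lie algebra. For $Y\leq R$ the rational multiples of elements of $\log Y$ form a subalgebra. It is an ideal if $Y$ is normal, and it is the whole algebra if $Y=R$.

Let $\rr(\Gamma)$ be the Lie algebra of $R(\Gamma)$. It is a $\Q\Gamma$-module via $g\log u=\log(gug^{-1})$. If $\Gamma$ normalizes $Y\leq K$, let $\rr(\Gamma,Y)$ be the ideal corresponding to $R(\Gamma)\cap Y$. The facts just recalled give
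\begin{equation}\label{lie}
\begin{gathered}
\rr(\Gamma,Y_1)\cap\rr(\Gamma,Y_2)=\rr(\Gamma,Y_1\cap Y_2),\\
(g-1)\rr(\Gamma)\subseteq\rr(\Gamma,Y)\quad\text{for }g\in\Gamma\cap Y.
\end{gathered}
\end{equation}
If $L\leq K$ normalizes $Y\leq K$, define a two-sided ideal of $\Q L$ by
\[
J_L(Y)=\{\rho\in\Q L\mid \rho\,\rr(\Gamma)\subseteq\rr(\Gamma,Y)\text{ for all large }\Gamma\leq L\}.
\]
Here ``for all large $\Gamma$'' means for all finitely generated $\Gamma$ containing some finite set, which may depend on $\rho$. The ideal increases with $Y$, and $J_L(K)=\Q L$.

For a one-variable polynomial $f=g_0x^{\epsilon_1}g_1\cdots x^{\epsilon_r}g_r$, with $\epsilon_i=\pm1$, put
\[
\partial f=\sum_i\epsilon_ih_i,\qquad h_i=g_0\cdots g_{i-1}.
\]
This is the Fox derivative at $x=1$. We have $\partial(x^m)=m$, $\partial[a,x]=a-1$ and $\partial(gfg^{-1})=g\,\partial f$. If $w(1)=1$ then $\partial(f\circ w)=\partial f\,\partial w$.

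\begin{lemma}\label{derivative}
Let $\Gamma\leq L\leq K$, let $f$ have coefficients in $\Gamma$, and let $u\in R(\Gamma)$.
\begin{enumerate}
\item If $Y\trianglelefteq K$ and $\partial f\log u\notin\rr(\Gamma,Y)$, then $f(u^j)\not\equiv f(1)$ modulo $Y$ for all but finitely many $j\in\Z$.
\item If $P$ is an ideal of $\Q L$ and $\partial f\notin P$, there is $j_0\geq1$ such that $\partial(f(u^jx))\notin P$ for all multiples $j$ of $j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $u_i=h_iuh_i^{-1}$ generate a nilpotent subgroup $U\leq R(\Gamma)$, and $f(u^j)f(1)^{-1}=\prod_iu_i^{\epsilon_ij}$. The logarithm of this element is a polynomial in $j$ with linear coefficient $\partial f\log u$. Reducing modulo $\rr(\Gamma,Y)$ gives (1).

Similarly $\partial(f(u^jx))=\sum_i\epsilon_in_i(j)h_i$, where each $n_i(j)$ is a product of $j$-th powers of elements of $U$. Let $A$ be the left $\Z U$-submodule of $\Q L/P$ generated by the $h_i$. Finitely generated abelian-by-nilpotent groups are residually finite \cite{Ha}, so $A\rtimes U$ has a finite quotient in which $\partial f+P$ survives. Let $j_0$ be the order of this quotient. When $j_0$ divides $j$, the elements $\partial(f(u^jx))+P$ and $\partial f+P$ have the same image there.
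\end{proof}

\begin{proposition}\label{linear}
Let $L\leq K$ and let $P$ be a prime ideal of $\Q L$. There is $X\trianglelefteq K$ such that:
\begin{enumerate}
\item for each $m\geq1$, $X$ is generated by the $m$-th powers of its elements;
\item $X\leq\nc{a}_K'$ whenever $a\in L$ and $a-1\notin P$;
\item $J_L(X)\not\subseteq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a one-variable polynomial $w$ over $L$ \emph{admissible} if $w(1)=1$ and $\partial w\notin P$. Such a $w$ maps each normal subgroup of $K$ into itself. Let $X_0=K$. If there is an admissible $w_\alpha$ with $\nc{w_\alpha(X_\alpha)}_K\neq X_\alpha$, let $X_{\alpha+1}$ be this smaller subgroup. Take intersections at limit ordinals. The process stops at a countable ordinal $\lambda$, and we put $X=X_\lambda$. The admissible polynomial $x^m$ gives (1). If $a-1\notin P$ then $[a,x]$ is admissible, so $X\leq[\nc{a}_K,X]$, which gives (2).

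Suppose (3) fails, and let $\beta\leq\lambda$ be least with $J_L(X_\beta)\subseteq P$. Then $\beta>0$, and we have the following.
\begin{itemize}
\item[$(*)$] If $\alpha<\beta$ and $\rho\in\Q L\setminus P$, there are arbitrarily large finitely generated $\Gamma\leq L$ with $\rho\,\rr(\Gamma,X_\alpha)\not\subseteq\rr(\Gamma,X_\beta)$.
\end{itemize}
Otherwise $\rho J_L(X_\alpha)\subseteq J_L(X_\beta)\subseteq P$, which is impossible as $P$ is prime and does not contain the ideal $J_L(X_\alpha)$. By Lemma \ref{derivative}(1), $\partial w_\alpha\,\rr(\Gamma,X_\alpha)\subseteq\rr(\Gamma,X_{\alpha+1})$ for all large $\Gamma$. So $(*)$ shows that $\beta$ is a limit ordinal.

Let $v_1,v_2,\ldots$ be a list of the $w_\alpha$ with $\alpha<\beta$ in which each occurs infinitely often, and let $K=\{d_1,d_2,\ldots\}$. We construct ordinals $0=\alpha_0\leq\alpha_1\leq\cdots$ below $\beta$, and elements $b_n\in L\cap X_{\alpha_{n-1}}$ and $g_n\in L$, such that the polynomials
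\[
f_0(x)=x,\qquad f_n(x)=f_{n-1}\big(b_ng_nv_n(x)g_n^{-1}\big)
\]
satisfy $\partial f_n\notin P$ and, for $n\geq 1$, $f_n(1)\not\equiv d_n$ modulo $X_{\alpha_n}$.

Suppose $f=f_{n-1}$ is given. By $(*)$ there are $\Gamma\leq L$ containing its coefficients and $u\in R(\Gamma)\cap X_{\alpha_{n-1}}$ with $\partial f\log u\notin\rr(\Gamma,X_\beta)$. By Lemma \ref{derivative}, some $j$ satisfies both $f(u^j)\not\equiv f(1)$ modulo $X_\beta$ and $\partial(f(u^jx))\notin P$. So we may choose $b_n\in\{1,u^j\}$ with $f(b_n)\not\equiv d_n$ modulo $X_\beta$, and either choice has $\rho=\partial(f(b_nx))\notin P$. As $\beta$ is a limit, the incongruence holds modulo some $X_{\alpha_n}$ with $\alpha_{n-1}\leq\alpha_n<\beta$. As $P$ is prime, there is $g_n\in L$ with $\partial f_n=\rho\,g_n\,\partial v_n\notin P$. This completes the construction.

Take a solution in $K$ of $x_n=b_ng_nv_n(x_{n+1})g_n^{-1}$, and fix $n$. We show by induction on $\alpha\leq\alpha_n$ that $x_k\in X_\alpha$ for all $k>n$. Only the step from $\alpha$ to $\alpha+1\leq\alpha_n$ needs proof. Every $b_l$ with $l>n$ lies in $X_{\alpha+1}$. Given $k>n$, choose $l\geq k$ with $v_l=w_\alpha$. Since $x_{l+1}\in X_\alpha$ we get $x_l\in X_{\alpha+1}$, and then $x_{l-1},\ldots,x_k\in X_{\alpha+1}$ in turn.

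In particular $x_{n+1}\in X_{\alpha_n}$, so $x_1=f_n(x_{n+1})\equiv f_n(1)\not\equiv d_n$ modulo $X_{\alpha_n}$. As $n$ was arbitrary, this is a contradiction.
\end{proof}

We obtain prime ideals by the standard argument with $m$-sequences from ring theory. Write $(r)$ for the two-sided ideal generated by $r$.

\begin{lemma}\label{prime}
Let $J$ be an ideal of $\Q L$, and let $r_1,r_2,\ldots\in\Q L\setminus J$ satisfy $r_{n+1}\in(r_n)^2$. Then some prime ideal contains $J$ and no $r_n$. The condition $r_{n+1}\in(r_n)^2$ holds if $r_n=a_n-1$, where $a_n\in L$ and $a_{n+1}\in\nc{a_n}_L'$.
\end{lemma}

\begin{proof}
Take $P\supseteq J$ maximal among the ideals containing no $r_n$. Any two strictly larger ideals contain a common $r_n$, so their product contains $r_{n+1}$. Hence $P$ is prime. For the last assertion, note that $u-1\in(a_n-1)$ for $u\in\nc{a_n}_L$, and that
\[
[u,v]-1=\big((u-1)(v-1)-(v-1)(u-1)\big)u^{-1}v^{-1}.\qedhere
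\]
\end{proof}

Call a subgroup of $K$ \emph{tame} if, for each of its finitely generated subgroups $\Gamma$, the centralizer of $R(\Gamma)$ in $\Gamma$ is abelian.

\begin{lemma}\label{classtwo}
Let $C\leq K$ be tame and nonabelian, with center $Z$. There is $A\trianglelefteq C$ with $A'\leq Z$ and $A\not\leq Z$.
\end{lemma}

\begin{proof}
Suppose not. Call $U\trianglelefteq C$ \emph{big} if $U\not\leq Z$. If $U$ is big then $U'$ is big, and hence $UZ/Z$ is infinite by Schur's theorem. We first find $a_n\in C\setminus Z$ such that, with $C_n=\nc{a_n}_C$ and $Y=\bigcap_n\nc{a_n}_K$, we have $a_{n+1}\in C_n'$ and
\begin{equation}\label{witness}
\text{each $C_n$ contains a big subgroup $U$ with $U\cap Y\leq Z$.}
\end{equation}

Suppose first that every big subgroup contains big subgroups $U,V$ with $U\cap\nc{V}_K\leq Z$. Start with any $a_1\notin Z$, choose such $U,V$ inside $C_n$, and take $a_{n+1}\in V'\setminus Z$. Then \eqref{witness} holds.

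Otherwise there is a big $U_0$ such that $U\cap\nc{V}_K$ is big for all big $U,V\leq U_0$. Let $U_0\setminus Z=\{d_1,d_2,\ldots\}$ and $a_1=d_1$. Given $a_n\in U_0\setminus Z$, the group $B=C_n'\cap\nc{d_n}_K$ is big. Let $N$ be maximal among the normal subgroups of $K$ inside $\nc{d_n}_K$ which omit $d_n$. Then $\nc{d_n}_K/N$ is a chief factor, so $B/(B\cap N)$ is abelian or finite by Proposition \ref{chief}. Hence $B\cap N$ is big, and we take $a_{n+1}\in(B\cap N)\setminus Z$. No $d_n$ lies in $Y$, so \eqref{witness} holds with $U=C_n$.

Next we show that $a_n-1\notin J_C(Y)$. Suppose otherwise, and take $U$ from \eqref{witness}. Then $u-1\in J_C(Y)$ for all $u\in U$. By \eqref{lie}, $(u-1)\rr(\Gamma)\subseteq\rr(\Gamma,U\cap Y)\subseteq\rr(\Gamma,Z)$ for all large $\Gamma\leq C$. As $Z$ is central, $(v-1)(u-1)\in J_C(1)$ for all $u,v\in U$, and hence $[u,v]-1\in J_C(1)$. So each such commutator centralizes $R(\Gamma)$ for all large $\Gamma$. By tameness any two of them commute. Thus $U''=1$, although $U''$ is big.

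Lemma \ref{prime} now gives a prime ideal $P\supseteq J_C(Y)$ of $\Q C$ containing no $a_n-1$. The subgroup $X$ of Proposition \ref{linear} lies in $Y$ by (2). Hence $J_C(X)\subseteq P$, contrary to (3).
\end{proof}

\begin{lemma}\label{tame}
The group $K$ is tame.
\end{lemma}

\begin{proof}
We apply Proposition \ref{induction} to the family of tame subgroups. Condition (a) is clear. For (b) it suffices to consider a finitely generated $\Gamma$ with a tame normal subgroup $N$ such that $\Gamma/N$ is abelian or finite, and to show that the centralizer $C$ of $R(\Gamma)$ in $\Gamma$ is abelian. As $C\trianglelefteq\Gamma$, every nilpotent subnormal subgroup of $C$ lies in $R(\Gamma)$ and so is central in $C$. Lemma \ref{classtwo} therefore shows that $C\cap N$ is abelian, and hence central in $C$. The quotient $C/(C\cap N)$ is abelian or finite, so $C$ is nilpotent, by Schur's theorem in the finite case. Thus $C$ is central in itself.
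\end{proof}

Put $J=J_K(1)$, and call $c\in K$ \emph{unipotent} if some power of $c-1$ lies in $J$.

\begin{lemma}\label{unipotent}
If $K\neq1$ then $K$ has a nontrivial normal subgroup $S$ which consists of unipotent elements and, for each $m\geq1$, is generated by the $m$-th powers of its elements.
\end{lemma}

\begin{proof}
By Lemma \ref{tame}, $R(\Gamma)\neq1$ for every nontrivial finitely generated $\Gamma$. So $J$ is proper, and lies in a prime ideal. For each prime $P\supseteq J$, let $X_P$ be given by Proposition \ref{linear} with $L=K$. It is nontrivial by (3). We are done unless every $X_P$ contains an element which is not unipotent, so suppose this is the case.

Fix an enumeration of $K$ and a non-unipotent $a_1$. Given a non-unipotent $a_n$, apply Lemma \ref{prime} to the elements $(a_n-1)^{2^i}$ to get a prime $P_n\supseteq J$ with $a_n-1\notin P_n$. Let $a_{n+1}$ be the first non-unipotent element of $X_{P_n}\leq\nc{a_n}_K'$.

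We have $a_n\notin X_{P_n}$. Otherwise $\nc{a_n}_K=X_{P_n}$ would be perfect and generated by $m$-th powers for each $m$, so it would have no nontrivial abelian or finite quotient. But by Zorn's lemma one of its quotients is a chief factor of $K$, contrary to Proposition \ref{chief}. Since all later terms lie in $X_{P_n}$, the $a_n$ are distinct.

By Lemma \ref{prime} there is a prime $P\supseteq J$ containing no $a_n-1$. Then $X_P\leq\nc{a_{n+1}}_K\leq X_{P_n}$ for all $n$. A non-unipotent element of $X_P$ comes no earlier in the enumeration than any of the infinitely many $a_{n+1}$, which is impossible.
\end{proof}

\begin{proposition}\label{rationals}
A nontrivial countable complete torsion-free group contains a copy of $\Q$.
\end{proposition}

\begin{proof}
Suppose $K$ is a counterexample, and take $S$ from Lemma \ref{unipotent}. Then $S/S'$ is divisible, so $S$ is not abelian. By Lemmas \ref{classtwo} and \ref{tame}, $S$ has a noncentral normal subgroup $A$ of nilpotency class at most $2$. Let $\Lambda$ be the additive subgroup generated by $\log A$ in the Lie algebra of $A$. It is a countable $S$-module, and we fix $v\in\Lambda$ which is not fixed by $S$.

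Each $c\in S$ acts on $\Lambda$ with $c-1$ nilpotent. Indeed $(c-1)^k\in J$ for some $k$, and $A\cap\Gamma\leq R(\Gamma)$ for all $\Gamma\leq K$ because $A$ is nilpotent and subnormal in $K$. Hence $c^j=\sum_{i<k}\binom ji(c-1)^i$ on $\Lambda$. This operator is a polynomial in $j\in\Z$, and it is trivial on $\Lambda/m\Lambda$ when $m\cdot k!$ divides $j$.

From $\log x+\log y=\log(xy)-\frac12\log[x,y]$ we see that every element of $\Lambda$ has the form $\log x+\frac12\log z$, with $x\in A$ and $z\in A'$. Thus $2\Lambda\subseteq\log A$. Since $A$ does not contain $\Q$, the module $\Lambda$ contains no rational line through $0$. Equivalently, $\bigcap_mm\Lambda=0$.

Call a one-variable polynomial $f$ over $S$ \emph{live} if $x\mapsto f(x)v$ is nonconstant on $S$. We claim that in this case there are $b,c,e\in S$ with
\begin{equation}\label{step}
f(b[c,e])v\neq f(b)v.
\end{equation}
If not, $f(x)v$ depends only on $xS'$. Given $x\in S$ and $m\geq1$, choose $x_m\in S$ with $x_m^m\in xS'$. The polynomial functions $p(j)=f(x^j)v$ and $p_m(j)=f(x_m^j)v$ satisfy $p_m(mj)=p(j)$, so $p(j/m)=p_m(j)\in\Lambda$. Therefore $p(\Q)\subseteq\Lambda$. If $p$ were nonconstant, finite differences would show that all rational multiples of its leading coefficient lie in $\Lambda$. So $f(x)v=f(1)v$ for all $x\in S$, and the claim is proved.

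Let $f$ be live and let $d\in\Lambda$. Replacing $(b,c,e)$ by $(b[c,e],e,c)$ if necessary, we may assume in \eqref{step} that $f(b)v\neq d$. Choose $m$ with $f(b)v-d\notin m\Lambda$. The function $j\mapsto f(b[c^j,e])v$ is a nonconstant polynomial. So there is $j$ such that $f(b[c^j,e])v\neq f(b)v$ and $c^j$ acts trivially on $\Lambda/m\Lambda$. Then $f^*(x)=f(b[c^j,x])$ is live. For all $x\in S$ we have $f^*(x)v\equiv f(b)v$ modulo $m\Lambda$, and so $f^*(x)v\neq d$.

Start with $f(x)=x$ and repeat this step as $d$ runs through $\Lambda$. We obtain equations $x_n=b_n[c_n^{j_n},x_{n+1}]$ with $b_n,c_n\in S$. They have a solution in $K$, and every $x_n$ lies in $S$ because $S$ is normal. Then $x_1v$ differs from every element of $\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (4), and let $\phi:H\to G$ be a homomorphism with $H$ of any of the three kinds. The group $K$ of Proposition \ref{reduction} is trivial by Proposition \ref{rationals}. So $\ker\phi=\phi^{-1}(K)$ is open, which gives (1), (2) and (3). Conversely, each kind of slenderness passes to subgroups, and neither $\Z/p\Z$ nor $\Q$ is slender in any of the three senses (see \cite[Theorem 3.3]{E} and \cite[Section 3]{CC}).
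\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Part (a) is immediate from Theorem \ref{main}. So is (b), since CAT(0) groups and their abelian subgroups are finitely generated \cite[Corollary II.7.6]{BH}. In (c) the group $K$ of Proposition \ref{reduction} is normal in the image, because conjugation permutes the neighborhoods. It is not the whole image, by Proposition \ref{chief}, so it is trivial.

For (d) apply Theorem \ref{amenable}. An open subgroup of a compact group has finite index, which settles the first case. For the second, a product $\prod_{n\in\N}G_n$ of discrete groups is completely metrizable, and each of its open subgroups maps onto any nonprincipal ultraproduct of the $G_n$.
\end{proof}

\section{Conclusion}\label{conclusion}

The proof of Lemma \ref{twovalued} spends one step on each element of $K$, so it depends on countability. The abelian classification in \cite{CC} and the theorem of \cite{CCK} hold for all cardinalities below the continuum. In the absence of the continuum hypothesis our theorems do not cover that whole range.

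\begin{question}
Is there, in ZFC, a torsion-free group of cardinality $\aleph_1$ which is not n-slender although all of its abelian subgroups are cyclic?
\end{question}

The theorem of \cite{CCK} also allows locally countably compact domains. We use equations in several variables, and countable compactness need not pass to products, so our proof of Lemma \ref{lifting} does not apply to them.

\begin{question}
Does every homomorphism from a locally countably compact Hausdorff group to a countable torsion-free group not containing $\Q$ have open kernel?
\end{question}

Finite groups and divisible abelian groups are complete, so the image in Theorem \ref{amenable} cannot be expected to be trivial. It may, however, be much more restricted than we have shown.

\begin{question}
Is every countable complete group virtually solvable?
\end{question}

\appendix

\section{Subgroups of infinite index}

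The following lemma was used in Proposition \ref{chains}. It is a special case of Tointon's theorem that random walks measure index uniformly \cite{T}. We include a short proof.

\begin{lemma}\label{walk}
Let $\Gamma$ be finitely generated and let $\epsilon>0$. There is a finitely supported probability measure $\mu$ on $\Gamma$ such that $\mu(gB)\leq\epsilon$ for all $g\in\Gamma$ and all subgroups $B$ of infinite index.
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_r$ generate $\Gamma$, and put $Q=\frac12+\frac1{4r}\sum_i(s_i+s_i^{-1})$. Choose an integer $k>2/\epsilon$, and then $n$ with $k\sqrt{2r/n}<\epsilon/2$. Let $\mu$ be given by the coefficients of $Q^n$.

On $\ell^2(\Gamma/B)$ the operator $Q$ is self-adjoint with spectrum in $[0,1]$, and $f=Q^n\delta_B$ satisfies $f(gB)=\mu(gB)$. We have
\[
\frac1{4r}\sum_i\|f-s_if\|^2=\langle(1-Q)Q^{2n}\delta_B,\delta_B\rangle\leq\max_{0\leq t\leq1}(1-t)t^{2n}\leq\frac1{2n}.
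\]
So $f$ changes by at most $\sqrt{2r/n}$ along each edge of the Schreier graph. This graph is infinite and connected, so every vertex has at least $k$ vertices within distance $k$. If $f$ exceeded $\epsilon$ somewhere, it would therefore exceed $\epsilon/2$ at $k$ vertices. This is impossible, since the values of $f$ sum to $1$.
\end{proof}

\end{document}
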